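\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\Hp}{H^p_{flag}}
\newcommand{\D}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Exact regularity on flag Hardy spaces]{Singular integrals and Marcinkiewicz multipliers on flag Hardy spaces: the exact regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Lu and Sawyer proved that sufficiently smooth flag singular integrals and Marcinkiewicz multipliers $m(\cL,iT)$ are bounded on the flag Hardy spaces $\Hp(\Hn)$, $0<p\le1$. We determine how much regularity is needed. For convolution operators we replace the flag kernel conditions by one weighted $L^2$ testing condition, and find the exact range of its exponents. For multipliers we characterize, for every $0<p\le 1$, all monotone doubling weights whose $L^2$ Sobolev condition implies boundedness. In particular, and in contrast with Euclidean space, H\"ormander's theorem for $m(\cL)$ holds on $\Hp$ \emph{at} the critical order $(2n+1)(\frac1p-\frac12)$, and Bochner--Riesz means are bounded at the corresponding index.
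\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Fourier multiplier is bounded on $H^p(\mathbb R^d)$, $0<p\le1$, when its dyadic pieces have more than $d(\frac1p-\frac12)$ derivatives in $L^2$ (Calder\'on and Torchinsky \cite{CT}). This fails at the critical order, where Baernstein and Sawyer \cite{BS} found substitutes in terms of weighted $L^2$ norms of the kernel.

On the Heisenberg group $\Hn$, M\"uller and Stein \cite{MS} and Hebisch \cite{He} showed that the $L^p$ theory of functions of the sub-Laplacian $\cL$ is governed by the topological dimension $d=2n+1$. M\"uller, Ricci and Stein \cite{MRS}, \cite{MRS2} treated the two-parameter multipliers $m(\cL,iT)$, where $T$ is the central derivative. They obtained $L^p$ bounds, $1<p<\infty$, from the Sobolev condition with weight
\begin{equation}\label{MRS}
(1+|s|)^\alpha(1+|s|+|t|)^\beta,\qquad \alpha>n,\quad\beta>\tfrac12 .
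\end{equation}
Here $s$ and $t$ are the variables dual to the two arguments of $m$.

The spaces suited to these operators for $p\le1$ are the \emph{flag} Hardy spaces $\Hp$ of Han, Lu and Sawyer \cite{HLS}. The main theorem of \cite{HLS} says that flag singular integrals are bounded on $\Hp$. Its corollary says the same of Marcinkiewicz multipliers with $N_{n,p}$ derivatives, where $N_{n,p}$ is large and unspecified. The closest later result is due to Chen, Cowling, Lee, Li and Ottazzi \cite{CCLLO}, who proved boundedness on $H^1_{flag}$ under \eqref{MRS}. We know of no earlier sharp result on $\Hp$ for $p<1$, and of none at the critical order for $p=1$. For product spaces see \cite{CDLWY}, and for recent progress on $m(\cL)$ when $p>1$ see \cite{MNSS}.

We settle the regularity question in the $L^2$ scale for all $0<p\le1$. Theorem \ref{kernel} extends the main theorem of \cite{HLS} to kernels satisfying a testing condition with optimal exponents. Theorem \ref{mult} gives a \emph{necessary and sufficient} condition on a general Sobolev weight, and so decides all endpoints and logarithmic refinements at once. Theorem \ref{horm} is the critical estimate for $m(\cL)$.

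Part 1 contains the definitions and statements, and Part 2 the proofs. Part 3 supplies the two geometric tools, a dyadic grid and a covering lemma of Journ\'e type.

\part{Definitions and results}

Throughout, $0<p\le1$ and
\[
d=2n+1,\qquad \sigma=\frac1p-\frac12,\qquad q=\frac1{2\sigma}=\frac p{2-p}\le1,\qquad \D=\{1,4,16,\dots\}.
\]

\section{The flag square function}

The product on $\Hn=\mathbb C^n\times\mathbb R$ is $(z,u)(z',u')=(z+z',u+u'+2\im z\cdot\overline{z'})$, and $f*K(x)=\int f(y)K(y^{-1}x)\,dy$. We write $X$ for any of the left-invariant fields $\partial_{x_j}+2y_j\partial_u$, $\partial_{y_j}-2x_j\partial_u$, and $\widetilde X$ for its right-invariant counterpart. Then $\cL=-\sum X^2$ and $T=\partial_u$.

A \emph{shape} is a pair $\kappa=(r,h)\in2^{\mathbb Z}\times4^{\mathbb Z}$ with $h\ge r^2$. Put
\[
|\kappa|=r^{2n}h,\qquad |(z,u)|_\kappa=\max\{|z|/r,\ (|u|/h)^{1/2}\}.
\]
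Since $h\ge r^2$, we have $|xy|_\kappa\le|x|_\kappa+|y|_\kappa$.

Fix a smooth $\phi\ge0$, supported in $[\frac14,4]$, with $\sum_j\phi(4^j\xi)^2=1$ for $\xi>0$. Let
\[
\Delta_\kappa f=\phi(r^2\cL)\phi(h|T|)f=f*\psi_\kappa,\qquad g(f)=\Big(\sum_\kappa|\Delta_\kappa f|^2\Big)^{1/2}.
\]
Since $\cL\ge4|T|$, pairs with $h<r^2$ would contribute nothing, so $\sum_\kappa\Delta_\kappa^2=I$.

\begin{definition}
$\Hp$ is the completion of $\{f\in L^2:g(f)\in L^p\}$ under $\|f\|_{\Hp}=\|g(f)\|_p$.
\end{definition}

This is the space of \cite{HLS} in its description as a completion, with a particular choice of component functions. That paper convolves on the left. Inversion exchanges the two conventions and preserves flag kernels. We use the following inequality from \cite{HLS}:
\begin{equation}\label{LH}
\|f\|_p\lesssim\|g(f)\|_p,\qquad f\in L^2.
\end{equation}
By \eqref{LH}, each bound on $\Hp$ below is also a bound from $\Hp$ to $L^p$.

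\section{Boundedness under minimal regularity}

\subsection{Singular integrals}

Let $f\mapsto f*K$ be bounded on $L^2$. For $\alpha,\beta\ge0$ set
\[
[K]_{\alpha,\beta}=\sup_\kappa|\kappa|^{1/2}\Big\|\Big(1+\frac{|z|}r\Big)^\alpha\Big(1+\frac{|z|^2+|u|}h\Big)^\beta\,(\psi_\kappa*K)\Big\|_2 .
\]

\begin{theorem}\label{kernel}
The inequality $\|f*K\|_{\Hp}\le C[K]_{\alpha,\beta}\|f\|_{\Hp}$ holds for all such $K$ if and only if $\alpha>2n\sigma$ and $\beta>\sigma$.
\end{theorem}

Flag singular integrals are $L^2$ bounded \cite{MRS}, so the next corollary contains the main theorem of \cite{HLS}, with explicit orders of differentiation.

\begin{corollary}\label{flag}
Let $a>2n(\frac1p-1)$ and $b>\frac1p-1$ be integers, and let $f\mapsto f*K$ be bounded on $L^2$. Suppose that, for $|I|\le a$ and $|I|+j\le a+b$,
\[
|\partial_z^I\partial_u^jK|\lesssim|z|^{-2n-|I|}(|z|^2+|u|)^{-1-j}\qquad(z\ne0),
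\]
and that, uniformly over normalized bump functions $\varphi$ and $\delta,\delta'>0$,
\begin{gather*}
\Big|\int\partial_z^IK\,\varphi(\delta u)\,du\Big|\lesssim|z|^{-2n-|I|},\qquad
\Big|\int\partial_u^bK\,\varphi(\delta z)\,dz\Big|\lesssim|u|^{-1-b},\\
\Big|\iint K\,\varphi(\delta z,\delta'u)\,dz\,du\Big|\lesssim1 .
\end{gather*}
Then $f\mapsto f*K$ is bounded on $\Hp$.
\end{corollary}

\subsection{Marcinkiewicz multipliers}

\begin{definition}
A \emph{weight} is a function $\omega:[0,\infty)^2\to[1,\infty)$, nondecreasing in each variable, with $\omega(2s+1,2t+1)\le C\omega(s,t)$. We extend it evenly in each variable. For $m$ bounded and continuous on $(0,\infty)\times(\mathbb R\setminus\{0\})$ put
\[
\|m\|_\omega=\sup_{a,b>0}\big\|\omega\cdot\mathcal F\big[\phi(\xi)\phi(|\tau|)\,m(a\xi,b\tau)\big]\big\|_{L^2(\mathbb R^2)},
\]
where $\mathcal F$ is the Fourier transform in $(\xi,\tau)$. Also put
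\[
\Gamma(S,R)=\sup_{\nu\in\D}\nu\,\omega(S,\nu R)^{-2}.
\]
\end{definition}

The following is our main result.

\begin{theorem}\label{mult}
Let $0<p\le1$ and let $\omega$ be a weight. The following are equivalent.
\begin{enumerate}
\item $\|m(\cL,iT)f\|_{\Hp}\le C\|m\|_\omega\|f\|_{\Hp}$ for all $m$ and $f$.
\item $\|m(\cL,iT)f\|_{p}\le C\|m\|_\omega\|f\|_{\Hp}$ for all $m$ and $f$.
\item Both of the following hold:
\begin{gather}
\sum_{S,R\in\D}S^{2n}R\,\Gamma(S,R)^q<\infty,\tag{E}\\
\sup_{H\in\D}\ \sum_{S,R\in\D,\ SR=H}S^{d}R^{q-1}\omega(S,R)^{-2q}<\infty.\tag{H}
\end{gather}
\end{enumerate}
\end{theorem}

Condition (E) comes from the Euclidean contraction of $\Hn$, and (H) from the Heisenberg twist. When $p<1$ we have $\sum_{\nu\in\D}\nu^{q-1}<\infty$, and they reduce respectively to
\[
\int_1^\infty\!\!\int_1^\infty\frac{s^{2n-1}\,ds\,dt}{\omega(s,t)^{1/\sigma}}<\infty\qquad\text{and}\qquad\omega(s,0)\gtrsim (1+s)^{d\sigma}.
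\]

\begin{corollary}\label{power}
Let $\omega=(1+s)^\alpha(1+s+t)^\beta(1+t)^\gamma$ with $\alpha,\beta,\gamma\ge0$. The statements of Theorem \ref{mult} hold if and only if
\[
\beta+\gamma>\sigma,\qquad\alpha+\beta\ge d\sigma,\qquad\alpha+\beta+\gamma>d\sigma .
\]
\end{corollary}

For the M\"uller--Ricci--Stein scale ($\gamma=0$) the exact range is thus $\beta>\sigma$, $\alpha+\beta>d\sigma$. For the product Sobolev scale ($\beta=0$) it is $\alpha\ge d\sigma$, $\gamma>\sigma$, with the endpoint \emph{included}.

\begin{corollary}\label{number}
Let $k\ge0$ be an integer. The norm of $m(\cL,iT)$ on $\Hp$ is at most $C\max_{i,j\le k}\|(\xi\partial_\xi)^i(\eta\partial_\eta)^jm\|_\infty$ for all $m$ if and only if $k\ge d\sigma$. So the best value of $N_{n,p}$ in the multiplier theorem of \cite{HLS} is $\lceil(2n+1)(\frac1p-\frac12)\rceil$.
\end{corollary}

\begin{theorem}\label{horm}
If $\sup_{a>0}\|\phi\,m(a\,\cdot)\|_{B^{d\sigma}_{2,\infty}}<\infty$, then $m(\cL)$ is bounded on $\Hp$. In particular this applies to $(1-\cL)_+^{d\sigma-1/2}$. The norm of $m(\cL)$ on $\Hp$ is at most $C\sup_a\|\phi\,m(a\,\cdot)\|_{L^2_\alpha}$ for all $m$ if and only if $\alpha\ge d\sigma$.
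\end{theorem}

\begin{remark}
The logarithmic threshold jumps at $p=1$. For the weight $(1+s+t)^{d\sigma}\log^a(e+s+t)$, conditions (E) and (H) say that $a>\sigma$ when $p<1$, but that $a>1$ when $p=1$.
\end{remark}

\part{Proofs}

The proofs are arranged as follows.
\begin{enumerate}
\item Section \ref{s red} reduces boundedness on $\Hp$ to weighted $L^2$ estimates on rectangles.
\item Section \ref{s ker} proves sufficiency in Theorem \ref{kernel}, and Corollary \ref{flag}.
\item Sections \ref{s spec} and \ref{s mult} prove the positive results on multipliers.
\item Section \ref{s nec} proves all the necessity statements.
\end{enumerate}

\section{Reduction to weighted $L^2$ estimates}\label{s red}

\subsection{Bumps, rectangles and the maximal function}

A \emph{bump of shape $\kappa$} is the convolution in $u$ of $r^{-2n-2}a(z/r,u/r^2)$ with $h^{-1}b(u/h)$, where $a$ and $b$ lie in fixed bounded sets of Schwartz functions. The operators $rX$, $r\widetilde X$ and $h\partial_u$ take bumps to bumps. Since $h\ge r^2$, a bump $\psi$ satisfies
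\begin{equation}\label{bump}
|\partial_z^I\partial_u^j\psi(x)|\lesssim|\kappa|^{-1}r^{-|I|}h^{-j}(1+|x|_\kappa)^{-L}\qquad\text{for all }I,j,L .
\end{equation}
Functions in $C_c^\infty$ of $\cL$ have Schwartz kernels \cite{Hu}, so $\psi_\kappa$ is a bump. So is $\widetilde\psi_\kappa$, defined in the same way from a function $\widetilde\phi\in C_c^\infty(\frac18,8)$ equal to $1$ on $[\frac14,4]$.

Let $\cM v(x)$ be the supremum over $\kappa$ of the means of $|v|$ on $\{y:|x^{-1}y|_\kappa\le1\}$. It is dominated by the Hardy--Littlewood operator of $\Hn$ composed with the one in the variable $u$. Hence $\cM$ is bounded on $L^s(\ell^t)$ for $1<s,t<\infty$.

Let $\Phi$ be the function of Lemma \ref{grid}. For a dyadic cube $I\subset\mathbb C^n$ and a $4$-adic interval $J$ we write
\[
I\times J=\{(z,u):z\in I,\ u-\Phi(z)\in J\}.
\]
These sets have the same measures and incidences as Cartesian products. If $(\ell(I),|J|)=\kappa$ is a shape, we call $I\times J$ a \emph{rectangle} of shape $\kappa$, with width $\ell(I)$ and height $|J|$. By Lemma \ref{grid}, $|x^{-1}y|_\kappa\lesssim1$ for any two of its points. We fix a point $x_\cP$ in each rectangle $\cP$.

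For a set $\Omega$ of finite measure, $\Omega_\kappa$ is the union of the rectangles of shape $\kappa$ contained in $\Omega$. From now on $F=(F_\kappa)$ denotes a family with $F_\kappa$ supported in $\Omega_\kappa$, and $\|F\|^2=\sum\|F_\kappa\|_2^2$.

\subsection{Two reductions}

The first lemma is the stopping time argument of Chang and Fefferman \cite{CF}, as used in \cite{HLS}.

\begin{lemma}\label{atoms}
Let $U$ be bounded on $L^2$. Suppose that, for all $\Omega$ and $F$,
\begin{equation}\label{atom}
\Big\|g\Big(U\sum_\kappa\Delta_\kappa F_\kappa\Big)\Big\|_p\le C_0|\Omega|^\sigma\|F\|.
\end{equation}
Then $U$ is bounded on $\Hp$ with norm $\lesssim C_0$.
\end{lemma}

\begin{proof}
Let $f\in L^2\cap\Hp$ and $f_\kappa=\Delta_\kappa f$. Consider Peetre's function $f^*_\kappa(x)=\sup_y|f_\kappa(xy)|(1+|y|_\kappa)^{-L}$, with $L$ large. It is finite, and $f_\kappa=f_\kappa*\widetilde\psi_\kappa$ gives
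\[
f_\kappa^*(x)\lesssim\frac1{|\kappa|}\int\frac{|f_\kappa(xy)|\,dy}{(1+|y|_\kappa)^{L}}\lesssim f_\kappa^*(x)^{1-p/2}\,\cM(|f_\kappa|^{p/2})(x).
\]
Define $G$ by $G^2=\sum_\kappa\sum_\cR\sup_\cR|f_\kappa|^2\chi_\cR$, where $\cR$ has shape $\kappa$. The vector-valued maximal theorem now gives $\|G\|_p\lesssim\|g(f)\|_p$.

Let $O_i=\{G>2^i\}$, and let $\mathcal B_i$ consist of the rectangles with $|\cR\cap O_i|>\frac12|\cR|\ge|\cR\cap O_{i+1}|$. Their union $\Omega^i$ has measure $\lesssim|O_i|$. Let $F^i_\kappa$ be the restriction of $f_\kappa$ to the members of $\mathcal B_i$ of shape $\kappa$. Then $f=\sum_i\sum_\kappa\Delta_\kappa F_\kappa^i$ in $L^2$, and
\[
\|F^i\|^2\le2\int_{\Omega^i\setminus O_{i+1}}G^2\lesssim4^i|O_i| .
\]
By \eqref{atom}, $\|g(Uf)\|_p^p\lesssim C_0^p\sum_i2^{ip}|O_i|\lesssim C_0^p\|G\|_p^p$.
\end{proof}

Now fix $\Omega$, and an integer $L>(4n+4)/q$. We say that an $L^2$ bounded operator $U$ is \emph{controlled at $\kappa$} by a function $w\ge0$ if there is a shape $\mu$ such that
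\begin{equation}\label{control}
\int|Uv|^2\theta_\cP\le\big(\operatorname*{ess\,inf}_\cP w\big)\|v\|_2^2,\qquad\theta_\cP(x)=(1+|x_\cP^{-1}x|_\mu)^L,
\end{equation}
whenever $\cP$ has shape $\mu$ and $v$ is supported in $\cP\cap\Omega_\kappa$.

\begin{lemma}\label{weights}
Let $\mathcal W$ be a countable indexed family of nonnegative functions. Suppose that, for each $\kappa$, $U_\kappa=\sum_i\varepsilon_{\kappa,i}U_{\kappa,i}$ strongly, with $\sum_i\varepsilon_{\kappa,i}^2\le1$. Suppose that $U_{\kappa,i}$ is controlled at $\kappa$ by a sum of at most two members of $\mathcal W$, and that no member is used twice for the same $\kappa$. Then
\[
\Big\|\Big(\sum_\kappa|U_\kappa F_\kappa|^2\Big)^{1/2}\Big\|_p\lesssim\Big(\sum_{w\in\mathcal W}\int w^q\Big)^\sigma\|F\| .
\]
\end{lemma}

\begin{proof}
Put $w^*=(\cM w^{q/2})^{2/q}$, so that $\int(w^*)^q\lesssim\int w^q$. Assume \eqref{control} and write $c_\cP=\operatorname{ess\,inf}_\cP w$. By the choice of $L$,
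\[
\Big(\sum_\cP c_\cP\theta_\cP^{-1}\Big)^{q/2}\le\sum_\cP c_\cP^{q/2}\theta_\cP^{-q/2}\lesssim\cM w^{q/2}.
\]
So Cauchy--Schwarz gives $|UF_\kappa|^2\lesssim w^*e$, where $e=\sum_{c_\cP>0} c_\cP^{-1}\theta_\cP|U(F_\kappa\chi_\cP)|^2$ has integral at most $\|F_\kappa\|_2^2$.

Apply this to each $U_{\kappa,i}$, and use Cauchy--Schwarz in $i$. We get
\[
\sum_\kappa|U_\kappa F_\kappa|^2\lesssim W\sum_{\kappa,i}\varepsilon_{\kappa,i}^2e_{\kappa,i},\qquad W=\sum_{w\in\mathcal W}w^* .
\]
By H\"older's inequality the norm in question is $\lesssim(\int W^q)^\sigma\|F\|$. Finally $\int W^q\lesssim\sum\int w^q$, because $q\le1$.
\end{proof}

\section{Boundedness of singular integrals}\label{s ker}

\begin{proof}[Proof of sufficiency in Theorem \ref{kernel}]
Assume $[K]_{\alpha,\beta}=1$. For $A,B\in\D$, let $G_\kappa^{A,B}$ be the restriction of $\psi_\kappa*K$ to the set
\[
A\le1+|z|/r<4A,\qquad B\le1+(|z|^2+|u|)/h<4B .
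\]
Then $\|G_\kappa^{A,B}\|_2\le A^{-\alpha}B^{-\beta}|\kappa|^{-1/2}$. If the set is nonempty, then $\mu=(Ar,16Bh)$ is a shape, and $|x|_\mu\lesssim1$ on the set.

For $\kappa'=(r',h')$, the function $\Delta_{\kappa'}((\Delta_\kappa F_\kappa)*K)$ vanishes unless $h'/h\in\{\frac14,1,4\}$. In that case it equals
\[
\sum_{A,B}F_\kappa*Z,\qquad Z=\widetilde\psi_\kappa*G_\kappa^{A,B}*\psi_{\kappa'} .
\]
Put $D=\max(r/r',r'/r)$ and $c=\min(1,A/D)A^{-\alpha}B^{-\beta}$. We claim that
\begin{equation}\label{Z}
\|(1+|x|_\mu)^LZ\|_2\lesssim c\,|\kappa|^{-1/2}.
\end{equation}
The weight is submultiplicative. Against it, bumps of shape $\kappa$ or $\kappa'$ have $L^1$ norm $\lesssim\max(1,D/A)^L$. So Young's inequality gives \eqref{Z} when $D\le A$.

For $D>A$, note that $X-\widetilde X=\ell(z)\partial_u$ with $\ell$ linear, and that $(Xa)*b=a*\widetilde Xb$. Hence
\[
a*G*\widetilde Xb=(Xa)*G*b+(\partial_ua)*(\ell G)*b .
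\]
If $r'=r/D$, then for any $J$ we can write $\psi_{\kappa'}$ as $(r'^2\sum\widetilde X^2)^J$ applied to a bump, because $\sum X^2=\sum\widetilde X^2$ on radial functions. Move the $2J$ factors $r'\widetilde X$ across $G^{A,B}_\kappa$. Each gains $r'/r+r'Ar/h\lesssim A/D$. If $r'=Dr$, move factors $rX$ from $\widetilde\psi_\kappa$ in the other direction. Each gains $r/r'+Ar^2/h\lesssim A/D$, since $h\gtrsim r'^2$. Taking $2J>L$ proves \eqref{Z}.

Let $\cP$ have shape $\mu$, and let $\cP\cap\Omega_\kappa$ consist of $\nu$ rectangles of shape $\kappa$. A function $v$ supported there has $\|v\|_1^2\le\nu|\kappa|\|v\|_2^2$, so
\[
\int|v*Z|^2\theta_\cP\lesssim c^2\nu\|v\|_2^2 .
\]
The integer $\nu$ is $\lesssim A^{2n}B\,\cM\chi_\Omega$ on $\cP$. Thus convolution with $Z$ is controlled at $\kappa$ by $Cc^2(A^{2n}B\,\cM\chi_\Omega)^{(1+\epsilon)/q}$, for any $\epsilon>0$. For fixed $A$, $B$, $r'/r$ and $h'/h$, Lemma \ref{weights} gives
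\[
\Big\|\Big(\sum_\kappa|F_\kappa*Z|^2\Big)^{1/2}\Big\|_p\lesssim c\,(A^{2n}B)^{(1+\epsilon)\sigma}|\Omega|^\sigma\|F\| .
\]
For small $\epsilon$, the $p$-th powers are summable over these four parameters. This proves \eqref{atom}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{flag}]
Write $\rho=|z|^2+|u|$. It suffices to prove
\begin{equation}\label{point}
|\psi_\kappa*K(z,u)|\lesssim|\kappa|^{-1}(1+|z|/r)^{-2n-a}(1+\rho/h)^{-1-b}.
\end{equation}
Indeed, this gives $[K]_{\alpha,\beta}<\infty$ for $\alpha<n+a$ and $\beta<b+\frac12$, and these bounds exceed $2n\sigma$ and $\sigma$.

Now $\psi_\kappa$ is a finite sum of terms $\Psi=r^ah^bX^I\partial_u^b\varphi$, where $X^I$ is a word of length $a$ and $\varphi$ is a bump. A partition of unity splits $\varphi$ into rapidly decreasing multiples of compactly supported functions adapted to the shapes $(2^lr,4^lh)$, $l\ge0$. The right side of \eqref{point} changes by at most $2^{Cl}$ under this change of shape. So we may assume that $\varphi$ satisfies \eqref{bump} and is supported in $|x|_\kappa\le1$.

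In $\Psi*K(x)=\int\Psi(xy^{-1})K(y)\,dy$, with $y=(z',u')$, we then have $|z-z'|\le r$ and $|u-u'|\le h+2|z|r$. Hence $|z'|^2+|u'|\approx\rho$ when $\rho>Ch$. Moving $X^I$ onto $K$ produces terms
\[
z^{I''}\partial_z^{I'}\partial_u^lK,\qquad |I'|+l\le a,\quad|I'|+2l-|I''|=a .
\]
There are four cases.

If $|z|\le2r$ and $\rho\le Ch$, then $y\mapsto|\kappa|\Psi(xy^{-1})$ is a bounded multiple of a normalized bump function on $|z'|\lesssim r$, $|u'|\lesssim h$. The third cancellation condition applies.

If $|z|\le2r$ and $\rho>Ch$, move $\partial_u^b$ onto $K$. Expand the test function in tensor products and use the second cancellation condition. The result is $O(|\kappa|^{-1}(h/\rho)^{1+b})$.

If $|z|>2r$ and $\rho\le Ch$, move $X^I$ onto $K$. Return $\partial_u^l$ to the test function, at the cost $h^{-l}\lesssim|z|^{-2l}$, and use the first cancellation condition. The result is $O(|\kappa|^{-1}(r/|z|)^{2n+a})$.

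If $|z|>2r$ and $\rho>Ch$, move all derivatives onto $K$. The differential inequalities give $O(r^ah^b|z|^{-2n-a}\rho^{-1-b})$.
\end{proof}

\section{Estimates for one spectral piece}\label{s spec}

Let $\mathrm L_k$ be the Laguerre polynomial of degree $k$ and type $n-1$, and put $\xi_k=4(2k+n)|\eta|$. We use the standard formulas (see \cite{Th}) for the kernel $K$ of $m(\cL,iT)$. With $m_k(\eta)=m(\xi_k,\eta)$,
\begin{gather}
K(z,u)=c_n\int\sum_km_k(\eta)\,\mathrm L_k(2|\eta||z|^2)\,e^{-|\eta||z|^2-i\eta u}|\eta|^n\,d\eta,\label{Lag}\\
\|K\|_2^2=c_n'\int\sum_k|m_k(\eta)|^2\binom{k+n-1}k|\eta|^n\,d\eta.\label{Pl}
\end{gather}

In this section $N,S,B\in\D$, and
\begin{equation}\label{par}
A=\min(S,N),\qquad B\ge SA/N .
\end{equation}
In particular $A^2\le BN$. For a function $b(\xi,\tau)$ write $b_{ij}=S^{-i}B^{-j}\partial_\xi^i\partial_\tau^jb$, and let
\[
\Theta(z,u)=1+\Big(\frac{|z|}A\Big)^4+\Big(\frac u{BN}\Big)^2 .
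\]
The next lemma uses the Laguerre difference calculus of \cite{MS}, \cite{MRS2}.

\begin{lemma}\label{diff}
Let $b$ be smooth and supported in a fixed compact subset of $(0,\infty)\times(\mathbb R\setminus\{0\})$. Let $K_b$ be the kernel of $b(\cL,NiT)$. For every integer $L\ge0$ we have $\Theta^LK_b=K_{b_L}$, where $b_L(\xi_k,N\eta)=0$ unless $\xi_k\approx N|\eta|\approx1$, and
\begin{equation}\label{samp}
\frac1N\sum_k|b_L(\xi_k,N\eta)|^2\lesssim\frac SA\sum_{i+j\le4L+1}\int|b_{ij}(\xi,N\eta)|^2\,d\xi .
\end{equation}
Consequently $\|\Theta^LK_b\|_2^2\lesssim\frac S{AN}\sum_{i+j\le4L+1}\|b_{ij}\|_2^2$.
\end{lemma}

\begin{proof}
By symmetry we may take $\eta>0$. The Laguerre polynomials satisfy
\begin{align*}
x\mathrm L_k&=(2k+n)\mathrm L_k-(k+1)\mathrm L_{k+1}-(k+n-1)\mathrm L_{k-1},\\
x\mathrm L_k'&=k\mathrm L_k-(k+n-1)\mathrm L_{k-1}.
\end{align*}
Hence multiplying \eqref{Lag} by $|z|^2$, or by $|z|^2+iu$ and integrating by parts, replaces $m_k$ by
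\[
\frac{(2k+n)m_k-km_{k-1}-(k+n)m_{k+1}}{2\eta},\quad\text{or by}\quad m_k'-\frac{k+n}\eta(m_{k+1}-m_k).
\]
Put $\tau=N\eta$, $\delta=8\tau/N$, $\mathcal E_\theta b(\xi,\tau)=b(\xi+\theta\delta,\tau)$ and $\nabla_\pm=\pm(\mathcal E_{\pm1}-I)/\delta$. Since $\xi_k=(k+\frac n2)\delta$, multiplication by $|z|^2$ and by $(|z|^2+iu)/N$ act on $b$ as
\[
D_1=-4\xi\nabla_+\nabla_--2n(\nabla_++\nabla_-),\qquad
D_2=\partial_\tau+\frac\xi\tau(\partial_\xi-\nabla_+)-\frac{4n}N\nabla_+ .
\]

Let $\mathcal O_l$ consist of superpositions, of bounded total mass, of the operators $b\mapsto c\,\mathcal E_\theta b_{ij}$ with $i+j\le l$ and $|\theta|\le l$. Here $c(\xi,\tau)$ and its derivatives are bounded on compact subsets of $\{\tau>0\}$, uniformly in the parameters. We have $\mathcal O_l\mathcal O_{l'}\subset\mathcal O_{l+l'}$, because $\partial_\tau\mathcal E_\theta=\mathcal E_\theta(\partial_\tau+8\theta N^{-1}\partial_\xi)$ and $S/N\le B$.

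Both $A^{-2}D_1$ and $B^{-1}D_2$ belong to $\mathcal O_2$. If $S>N$, this is immediate, since $A=N$ and $B\ge S$. If $S\le N$, then $A=S$ and $B\ge S^2/N$, and we use
\[
\nabla_\pm=\int_0^1\mathcal E_{\pm\theta}\partial_\xi\,d\theta,\qquad\partial_\xi-\nabla_+=-\delta\int_0^1(1-\theta)\mathcal E_\theta\partial_\xi^2\,d\theta .
\]
As $A^2\le BN$, multiplication by $\Theta^L$ acts by a member of $\mathcal O_{4L}$. The support moves by $O(1/N)$ in $\xi$, and $\xi_k\gtrsim1/N$ there, which gives the support statement. Now \eqref{samp} follows from
\[
\delta\sum_k|v(\xi_k)|^2\le\int|v|^2+2\delta\int|vv'|
\]
and $1+S/N\le2S/A$. The last assertion follows from \eqref{Pl}.
\end{proof}

Let $\kappa=(r,h)$ with $h=Nr^2$, and let $\cP=I'\times J'$ have shape $\mu=(Ar,Bh)$. The \emph{columns} of $\cP$ are the $A^{2n}$ rectangles $I\times J'\subset\cP$ of width $r$. The \emph{count} of a column is the number of rectangles of shape $\kappa$ in it that lie in $\Omega$. We rank the columns so that their counts satisfy $B\ge a_1\ge a_2\ge\cdots$. A column is \emph{full} if its count is $B$.

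\begin{lemma}\label{local}
Fix $\chi\in C_c^\infty((0,\infty)\times(\mathbb R\setminus\{0\}))$. Let $\widehat M\in L^2$ be supported in $\{|s|\le4S,\ |t|\le4B\}$, and let $U=(\chi M)(r^2\cL,h\,iT)$. Let $\varrho>0$ be nonincreasing on $[0,\infty)$, and put $\gamma(a)=\int_0^a\varrho$. If $v$ is supported in $\cP\cap\Omega_\kappa$, then
\[
\int|Uv|^2\theta_\cP\lesssim\frac SA\Big(\sum_j\gamma(a_j)^{3/2}\Big)^{2/3}\big\|\varrho(|t|)^{-1/2}\widehat M\big\|_2^2\,\|v\|_2^2 .
\]
\end{lemma}

\begin{proof}
Translate and dilate so that $x_\cP=0$ and $r=1$. Let $b=\chi M$. On the set $|y|_\mu\le C$, in the coordinates $(z/A,u/(BN))$, the function $y\mapsto\Theta(y^{-1}x)^{-L}$ and its derivatives are $O((1+|x|_\mu)^{-4L})$. After a smooth cutoff, expand it in a Fourier series $\sum_{l\in\mathbb Z^d}c_l(x)e_l(y)$. Then
\[
Uv(x)=\sum_lc_l(x)\,(e_lv)*K_{b_L}(x),\qquad|c_l(x)|\lesssim(1+|l|)^{-d-1}(1+|x|_\mu)^{-4L}.
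\]
So it suffices to prove the stated bound for $\|v*K_{b_L}\|_2^2$.

Let $v^\eta(z)=\int v(z,u)e^{i\eta u}du$. Under this transform $\cL$ becomes a twisted Laplacian, with eigenvalues $\xi_k$ and eigenprojections $\Pi_k^\eta$. Koch and Ricci \cite{KR} proved that, for fixed $\eta\neq0$, the $L^2\to L^t$ norm of $\Pi_k^\eta$ is $O((k+1)^{(n-1)/2-n/t})$ when $t\ge\frac{2(2n+1)}{2n-1}$. Taking $t=6$, dualizing and scaling, we get
\[
\|\Pi_k^\eta f\|_2^2\lesssim(k+1)^{-1}\xi_k^{2n/3}\|f\|_{6/5}^2 .
\]
On the support of $b_L$ the constant is $O(1/N)$. By \eqref{samp} and Leibniz' rule,
\[
\|v*K_{b_L}\|_2^2\lesssim\frac SA\sum_{i+j\le4L+1}\iint|M_{ij}(\xi,N\eta)|^2\,\|v^\eta\|_{6/5}^2\,d\xi\,d\eta .
\]
Let $a(z)$ be the count of the column over $z$. H\"older's inequality gives
\[
\|v^\eta\|_{6/5}^2\le\Big(\sum_j\gamma(a_j)^{3/2}\Big)^{2/3}\int_{a(z)>0}\frac{|v^\eta(z)|^2}{\gamma(a(z))}\,dz .
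\]

For fixed $z$, the function $v(z,\cdot)$ lives on a set $E$ of measure $a(z)N$. Since $\varrho$ is nonincreasing, $\chi_E*\varrho(|\cdot|/N)\le2N\gamma(a(z))$. By Cauchy--Schwarz, for any function $f$ on $\mathbb R$,
\[
\|f*v(z,\cdot)\|_2^2\le2N\gamma(a(z))\,\|v(z,\cdot)\|_2^2\int\frac{|f(u)|^2\,du}{\varrho(|u|/N)} .
\]
Apply this to the function $f$ with transform $M_{ij}(\xi,N\eta)$, and integrate in $\xi$. Since $|\widehat{M_{ij}}|\lesssim|\widehat M|$, Plancherel's theorem gives
\[
\iint|M_{ij}(\xi,N\eta)v^\eta(z)|^2d\xi\,d\eta\lesssim\gamma(a(z))\|\varrho(|t|)^{-1/2}\widehat M\|_2^2\,\|v(z,\cdot)\|_2^2 .
\]
Dividing by $\gamma(a(z))$ and integrating in $z$ completes the proof.
\end{proof}

The gain from $\ell^1$ to $\ell^{3/2}$ is what allows us to reach endpoints. Restriction estimates were used for multipliers on product Hardy spaces in \cite{CDLWY}. The idea of reaching an endpoint through a gain in the density of the input appears, for radial multipliers, in \cite{HNS}.

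\section{Boundedness of Marcinkiewicz multipliers}\label{s mult}

We prove that (3) implies (1) in Theorem \ref{mult}. That (1) implies (2) follows from \eqref{LH}.

\subsection{The decomposition}

Let $\|m\|_\omega=1$, and put
\[
M_\kappa(\xi,\tau)=\phi(\xi)\phi(|\tau|)\,m(\xi/r^2,\tau/h).
\]
The nonzero operators $\Delta_{\kappa'}m(\cL,iT)\Delta_\kappa$ have the form $U_\kappa=(\chi M_\kappa)(r^2\cL,h\,iT)$, where $\chi=\phi(4^i\xi)\phi(4^j|\tau|)$ and $|i|,|j|\le1$. Fix one of these nine functions $\chi$. By Lemma \ref{atoms}, it suffices to verify the hypotheses of Lemma \ref{weights} with
\begin{equation}\label{goal}
\sum_{w\in\mathcal W}\int w^q\lesssim|\Omega| .
\end{equation}
We omit constant factors in the controlling functions.

Fix $\kappa$, and put $N=h/r^2$. For $S,R\in\D$, define $M^{S,R}$ by restricting $\widehat{M_\kappa}$ to $S\le1+|s|<4S$, $R\le1+|t|<4R$. Condition (E) implies $\omega^{-1}\in L^2$, so $\sum M^{S,R}$ converges uniformly to $M_\kappa$. For each $S$ put
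\[
\lambda=S/N,\qquad A=\min(S,N),\qquad B=\lambda A .
\]
The \emph{Euclidean pieces} are the $M^{S,R}$ with $R>B$. The \emph{Heisenberg piece}, present when $B\ge1$, is $\sum_{R\le B}M^{S,R}$. Write each nonzero piece as $\varepsilon M$ with $\|\omega\widehat M\|_2=1$. Then $\sum\varepsilon^2\le1$, and it remains to control the operators $(\chi M)(r^2\cL,h\,iT)$.

\subsection{The Euclidean pieces}

For $A,k\in\D$, call $I'\times J$ an \emph{$(A,k)$-layer} if it contains at least $k$ sets $I\times J\subset\Omega$ with $\ell(I)=\ell(I')/A$. No relation between $\ell(I')$ and $|J|$ is imposed. Let $E_{A,k}$ be the union of these layers. The weak type inequality for the dyadic maximal operator in $z$ gives
\begin{equation}\label{Ek}
|E_{A,k}|\le A^{2n}|\Omega|/k .
\end{equation}
Hence $V_A=\sum_{k\in\D}k^{2/3}\chi_{E_{A,k}}$ satisfies $\int V_A^q\lesssim A^{2n}|\Omega|$.

Apply Lemma \ref{local} with $R$ in place of $B$, and with $\varrho\equiv\omega(S,R)^{-2}$. Let $\cP=I'\times J'$ have shape $(Ar,Rh)$. For $J\subset J'$ of length $h$, let $\ell_J$ be the number of rectangles of shape $\kappa$ in $(I'\times J)\cap\Omega$. By Minkowski's inequality, the constant in the lemma is at most
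\begin{equation}\label{cost}
\frac SA\,\omega(S,R)^{-2}\sum_J\ell_J^{2/3}\lesssim\frac SA\sum_{k\in\D}k^{2/3}\,\omega(S,R)^{-2}\,\#\{J:\ell_J\ge k\}.
\end{equation}

Let $\mathcal J_{A,k}(z)$ consist of the maximal intervals among the vertical sides of the $(A,k)$-layers lying over $z$. For almost every $z$, these intervals partition the section of $E_{A,k}$ over $z$, read in the coordinate $u-\Phi(z)$.

Fix $x\in\cP$ lying over such a $z$. If $J'$ is contained in a member of $\mathcal J_{A,k}(z)$, then $x\in E_{A,k}$, and we bound the cardinality in \eqref{cost} by $R$. Otherwise, each $J$ with $\ell_J\ge k$ lies in some $\widetilde J\in\mathcal J_{A,k}(z)$ with $\widetilde J\subset J'$. This $\widetilde J$ contains $\nu=|\widetilde J|/h$ intervals of length $h$, and
\[
\nu\,\omega(S,R)^{-2}\le\Gamma(S,|J'|/|\widetilde J|).
\]
So the piece is controlled by $w^1_{S,A,R}+w^2_{S,A,Rh}$, where
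\[
w^1_{S,A,R}=\frac SA\,\frac{R\,V_A}{\omega(S,R)^2},\qquad
w^2_{S,A,h'}(x)=\frac SA\sum_{k\in\D}k^{2/3}\sum_{\substack{\widetilde J\in\mathcal J_{A,k}(z)\\ \widetilde J\subset J'}}\Gamma\Big(S,\frac{h'}{|\widetilde J|}\Big).
\]
In the second formula $x=(z,u)$, and $J'$ is the $4$-adic interval of length $h'$ containing $u-\Phi(z)$.

Put $\Sigma_S=\sum_{Y\in\D}Y\,\Gamma(S,Y)^q$. Then $\sum_R(R\,\omega(S,R)^{-2})^q\le\Sigma_S$. For $h'=Y|\widetilde J|$, the interval $\widetilde J$ contributes $\Gamma(S,Y)$ on an interval of length $Y|\widetilde J|$. So $q\le1$ and \eqref{Ek} give
\begin{equation}\label{w12}
\sum_R\int(w^1_{S,A,R})^q+\sum_{h'\in4^{\mathbb Z}}\int(w^2_{S,A,h'})^q\lesssim\Big(\frac SA\Big)^qA^{2n}\,\Sigma_S\,|\Omega| .
\end{equation}
Since $q<2n$, the sum over $A\le S$ is $\lesssim S^{2n}\Sigma_S|\Omega|$. This is summable in $S$ by (E).

\subsection{The Heisenberg pieces}

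Apply Lemma \ref{local} with $\varrho(t)=\omega(S,t)^{-2}$, and write $\gamma_S$ for the corresponding $\gamma$. A nonincreasing sequence $x_j\ge0$ satisfies $j^{2/3}x_j\le\sum_ii^{-1/3}x_i$, and hence $\|x\|_{\ell^{3/2}}\le\sum_jj^{-1/3}x_j$. So the constant in the lemma is at most
\[
\frac SA\sum_jj^{-1/3}\gamma_S(a_j).
\]

If $\cP$ has $k_0$ full columns, then $V_A\gtrsim k_0^{2/3}$ on $\cP$. The full columns therefore contribute at most a multiple of
\[
w^3_{S,A}=\frac SA\,\gamma_S(\infty)\,V_A .
\]
Since $\gamma_S(\infty)^q\lesssim\Sigma_S$, these functions obey the same bound as in \eqref{w12}.

The other columns contribute at most $w^4_\lambda$, defined by
\[
(w^4_\lambda)^q=\sum_\kappa\sum_\cP\Big(\frac SA\Big)^q\sum_{j:\,0<a_j<B}j^{-q/3}\gamma_S(a_j)^q\,\chi_\cP .
\]
Here $\lambda\in4^{\mathbb Z}$ is fixed, the numbers $S=\lambda N$, $A$, $B$ vary with $\kappa$, and only shapes with $B\ge1$ occur. Let $\beta_N(a)=S^d\gamma_S(a)^q/a$. This is nonincreasing, because $\gamma_S^q$ is concave and vanishes at $0$. For $N\le H\in\D$,
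\[
\beta_N(H/N)\lesssim\sum_{Y\in\D}\frac1Y\,S^dR^{q-1}\omega(S,R)^{-2q},\qquad R=\frac H{NY}\ge1 .
\]
The product $SR=\lambda H/Y$ does not depend on $N$. So (H) gives $\sum_N\beta_N(H/N)\lesssim1$, which is the hypothesis of the covering Lemma \ref{cover}. Moreover
\[
\Big(\frac SA\Big)^qS^{-d}|\cP|=\lambda\Big(\frac AS\Big)^{d-q}|\kappa|\le\min(\lambda,\lambda^{-1})|\kappa| .
\]
Lemma \ref{cover} therefore yields
\begin{equation}\label{w4}
\int(w^4_\lambda)^q\lesssim\min(\lambda,\lambda^{-1})(1+\log^+\lambda)|\Omega| ,
\end{equation}
which is summable over $\lambda\in4^{\mathbb Z}$.

For a fixed $\kappa$, different pieces use different members of the family formed by $w^1,\dots,w^4$. Thus Lemma \ref{weights} applies and \eqref{goal} holds. \qed

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{power}]
Condition (E) along $S=1$ and along $S=R$ gives the two strict inequalities. Condition (H) at $R=1$ gives the remaining one. Conversely, the three inequalities imply, for some $\epsilon>0$,
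\[
\omega(S,R)\gtrsim S^{d\sigma}R^\epsilon\qquad\text{and}\qquad\omega(S,R)\gtrsim(S^{2n}R)^\sigma\max(S,R)^\epsilon .
\]
The first bound gives (H). The second gives (E), since $2\sigma\ge1$.
\end{proof}

Taking $\alpha=\gamma=k$ and $\beta=0$ proves sufficiency in Corollary \ref{number}.

\begin{proof}[Proof of sufficiency in Theorem \ref{horm}]
Run the argument above with $\omega=(1+s)^{d\sigma}(1+t)^{2\sigma}$, for which $S^{2n}\Sigma_S\lesssim S^{-1}$. The Besov hypothesis bounds $\sum\varepsilon^2$ over the pieces with any one value of $S$.

Put $\vartheta=S^{-1/8}+\min(\lambda,\lambda^{-1})^{1/8}$, and rewrite each piece as $(\vartheta\varepsilon)(M/\vartheta)$. Then $\sum(\vartheta\varepsilon)^2\lesssim1$. The functions $w^1,w^2,w^3$ need only be multiplied by $S^{1/4}$, and $w^4_\lambda$ by $\max(\lambda,\lambda^{-1})^{1/4}$. The sums of \eqref{w12} and \eqref{w4} still converge.

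Finally, $L^2_{d\sigma}\subset B^{d\sigma}_{2,\infty}$. The Fourier transform of $\phi(\xi)(1-a\xi)_+^\delta$ is $O((1+|s|)^{-\delta-1})$ uniformly in $a$, so these functions are bounded in $B_{2,\infty}^{\delta+1/2}$.
\end{proof}

\section{Counterexamples below the thresholds}\label{s nec}

We test on Schr\"odinger multipliers, as in the one-parameter lower bounds of \cite{MM}, and superpose many central frequencies. Assume statement (2) of Theorem \ref{mult}.

\subsection{A testing inequality}

Fix $H\in\D$, and let $\nu\in\D$ with $16\le\nu\le H$. For $M$ smooth and supported in $[\frac14,4]^2$, write the kernel of $M(\cL,HiT-\nu)$ as $H^{-1}K_{M,\nu}(z,u/H)$. We claim that, for finite families,
\begin{equation}\label{test}
\Big\|\Big(\sum_i\nu_i|K_{M_i,\nu_i}|^2\Big)^{1/2}\Big\|_p\lesssim\Big(\sum_i\|\omega(s,\nu_it)\widehat{M_i}\|_2^2\Big)^{1/2}.
\end{equation}

First let the $\nu_i$ be distinct, and let $x_i>0$ be the norms on the right. The multiplier
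\[
m(\xi,\eta)=\sum_ix_i^{-1}\nu_i^{1/2}M_i(\xi,H\eta-\nu_i)
\]
has $\|m\|_\omega\lesssim1$, since each dyadic range of $\eta$ meets boundedly many terms.

Let $f_i$ be the kernel of $\widetilde\phi(\cL)\widetilde\phi(HiT-\nu_i)$, and let $f=\sum x_if_i$. Then $\Delta_\kappa f_i=0$ unless $r\approx1$ and $h\approx H/\nu_i$. Also $|\Delta_\kappa f_i|\lesssim H^{-1}(1+|x|_{(1,H)})^{-L}$ for all $L$. Hence $\|f\|_{\Hp}\lesssim H^{1/p-1}(\sum x_i^2)^{1/2}$, and (2) gives
\[
\Big\|\sum_i\nu_i^{1/2}K_{M_i,\nu_i}\Big\|_p\lesssim\Big(\sum x_i^2\Big)^{1/2}.
\]
For a general family, insert random signs, collect the terms with equal $\nu_i$, and use Khintchine's inequality. This proves \eqref{test}. By Riemann sums and Fatou's lemma, it also holds for continuous averages of the $M_i$.

We use \eqref{test} as follows. Let $G_i$ be $|K_{M_i,\nu_i}|$, or a quadratic mean of such functions with a common $\nu_i$. Suppose that the corresponding norms are $\lesssim\omega_i$, and that $\int_{E_i}G_i^p\gtrsim V_i^{1-p/2}$ for sets $E_i$ of bounded overlap. Put $\Lambda_i=V_i(\nu_i/\omega_i^2)^q$, and multiply $M_i$ by $\Lambda_i^{1/2}/\omega_i$. Then \eqref{test} gives $\sum\Lambda_i\lesssim(\sum\Lambda_i)^{p/2}$, that is,
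\begin{equation}\label{sum}
\sum_iV_i(\nu_i/\omega_i^2)^q\lesssim1 .
\end{equation}

To compute the kernels, write $\phi(\xi)e^\xi=\int a(v)e^{-iv\xi}dv$ with $a$ Schwartz. Let $M=\phi(\xi)e^{-is\xi}b(\tau)$. Summing \eqref{Lag} by the Laguerre generating function gives $K_{M,\nu}=\int a(v)\mathcal H_{s+v}\,dv$, where
\begin{equation}\label{Mehler}
\mathcal H_s(z,u)=c\int\Big(\frac\eta{\sinh4\zeta\eta}\Big)^ne^{-\eta|z|^2\coth4\zeta\eta}\,e^{-i(\nu+\tau)u}\,b(\tau)\,d\tau,
\end{equation}
with $\zeta=1+is$ and $\eta=(\nu+\tau)/H$. When $|b|\le\phi$, the $L^2$ and $L^\infty$ norms of $\mathcal H_s$ are uniformly bounded.

\subsection{Necessity of (E)}

For finitely many pairs $(S,R)$ take
\[
M_{S,R}=\phi(\xi)e^{-iS\xi}\phi(\tau)e^{iR\tau^2},
\]
and choose any $\nu=\nu(S,R)\ge16$. Each derivative in $\xi$ costs $S$, and each derivative in $\tau$ costs $R$. Since $\omega$ is monotone and doubling, the norm of $M_{S,R}$ in \eqref{test} is $\lesssim\omega(S,\nu R)$.

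Let $H\to\infty$. By \eqref{Mehler} and dominated convergence, $|K_{M_{S,R},\nu}|\to c\,|k_S(z)l_R(u)|$. Here $k_S$ is the kernel of $\phi(-\Delta)e^{iS\Delta}$ on $\mathbb R^{2n}$, and $l_R(u)=\int\phi(\tau)e^{iR\tau^2-i\tau u}d\tau$. By Fatou's lemma, \eqref{test} holds for the limits. We have
\[
\int_{S\le|z|<4S}|k_S|^p\gtrsim S^{2n(1-p/2)},\qquad\int_{R\le|u|<4R}|l_R|^p\gtrsim R^{1-p/2}.
\]
For large $S$ and $R$ this follows from stationary phase, and for small values from analyticity. So \eqref{sum} holds with $V=S^{2n}R$. This is (E), because by doubling the restriction $\nu\ge16$ changes $\Gamma$ only by a bounded factor.

\begin{proof}[Proof of necessity in Theorem \ref{kernel}]
Let $K$ be the kernel of a finite sum $\sum\pm c_{S,R}M_{S,R}(\cL,HiT)$, with $H\ge S^2$ for every $S$ that occurs. Take $f=\widetilde\psi_{(1,H)}$, so that $f*K=K$. Only shapes adjacent to $(1,H)$ enter $[K]_{\alpha,\beta}$. By Lemma \ref{diff} with $N=H$, $A=S$ and $B=R$, the mean of $[K]_{\alpha,\beta}^2$ over the signs is $\lesssim\sum c_{S,R}^2S^{2\alpha}R^{2\beta}$.

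Now use \eqref{LH}, Khintchine's inequality and the same limit $H\to\infty$. As in \eqref{sum}, we obtain $\sum S^{2n}R\,(S^\alpha R^\beta)^{-1/\sigma}<\infty$. Hence $\alpha>2n\sigma$ and $\beta>\sigma$.
\end{proof}

\subsection{Necessity of (H)}

Keep $H$ fixed, and consider those $\nu\ge16$ for which $N=H/\nu$ exceeds a large constant. Put $M_s=\phi(\xi)e^{-is\xi}\phi(\tau)$ and
\[
G_N^2=\frac{32}N\int_{N/32}^{N/16}|K_{M_s,\nu}|^2\,ds .
\]
The norms in \eqref{test} are $\lesssim\omega(N,\nu)$, and $\|G_N\|_2\approx1$ by \eqref{Pl}.

The part $|v|>N/64$ of the integral defining $K_{M_s,\nu}$ is $O(N^{-d})$ in both $L^2$ and $L^\infty$. In the remaining part we meet $\mathcal H_s$ only for $s/N\in[\frac1{64},\frac5{64}]$. Put $x=s/N$ and $y=N\eta=1+\tau/\nu\in[1,2]$. Then $4xy\in[\frac1{16},\frac58]$, and
\[
\frac\eta{\sinh4\zeta\eta}=\frac{e_1(x,y)}N,\qquad\eta\coth4\zeta\eta=-\frac{iy\cot4xy}N+\frac{e_2(x,y)}{N^2}.
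\]
Here $e_1$ and $e_2$ are bounded in $C^\infty$, and $\operatorname{Re}e_2\ge c>0$. Plancherel's theorem in $u$ gives
\[
\int|\mathcal H_s(z,u)|^2du\lesssim N^{-2n}e^{-c|z|^2/N^2}.
\]
Hence $\int_{E_N}G_N^2\gtrsim1$ on $E_N=\{\epsilon N\le|z|\le N/\epsilon\}$, for a fixed small $\epsilon$.

Fix $(z,u)\in E_N$. Then \eqref{Mehler} is $\nu N^{-n}$ times an oscillatory integral operator in $(x,y)$, applied to a function of $y$ with $L^2$ norm $\approx\nu^{-1/2}$. The amplitude is bounded in $C^\infty$, and the phase is $(|z|^2/N)\,y\cot4xy$. Its mixed derivative does not vanish, because
\[
\partial_x(y\cot4xy)=-4y^2/\sin^24xy
\]
and $\theta/\sin\theta$ has positive derivative on $(0,\pi)$. By H\"ormander's theorem \cite{Ho}, the operator has $L^2$ norm $O((|z|^2/N)^{-1/2})$. It follows that $G_N^2\lesssim\nu N^{-d}$ on $E_N$. Therefore
\begin{equation}\label{GN}
\int_{E_N}G_N^p\ge\big(\sup_{E_N}G_N\big)^{p-2}\int_{E_N}G_N^2\gtrsim(N^d/\nu)^{1-p/2}.
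\end{equation}
The sets $E_N$ have bounded overlap, so \eqref{sum} gives
\[
\sum_{N\nu=H}N^d\nu^{q-1}\omega(N,\nu)^{-2q}\lesssim1 .
\]
Boundedly many terms of (H) were omitted. Those with small $N$ are bounded. Those with $\nu<16$ are comparable to terms with $\nu=16$ for another $H$. This proves (H), and completes the proof of Theorem \ref{mult}. \qed

\begin{proof}[Proof of necessity in Theorem \ref{horm} and Corollary \ref{number}]
Let
\[
m(\xi)=\phi(\xi)J^{-1/2}\sum_{j\le J}\pm e^{-is_j\xi},
\]
where the $s_j$ are equally spaced in $[N/32,N/16]$ and $J$ is large. Apply $m(\cL)$ to the kernel of $\widetilde\phi(\cL)\phi(HiT-16)$, with $H=16N$. By \eqref{LH}, \eqref{GN} and Khintchine's inequality, the $p$-th power of the norm of $m(\cL)$ has mean $\gtrsim N^{d\sigma p}$.

On the other hand, $\mathbb E\|m\|_{L^2_\alpha}^2\lesssim N^{2\alpha}$ for $\alpha\ge0$. For any $t\ge2$ we also have
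\[
\mathbb E\|m^{(k)}\|_\infty^t\le t\,\mathbb E\big(\|m^{(k)}\|_t^{t-1}\|m^{(k+1)}\|_t\big)\lesssim N^{kt+1}.
\]
Letting $N\to\infty$, and then $t\to\infty$, gives $\alpha\ge d\sigma$ and $k\ge d\sigma$.
\end{proof}

\part{Dyadic geometry}

\section{A sheared grid}

The following is a coordinate form of the self-similar tilings of Strichartz \cite{Str}. Compare the grid in \cite{HLS}.

\begin{lemma}\label{grid}
There is a Borel function $\Phi:\mathbb C^n\to\mathbb R$ with the following property. If $I$ is a dyadic cube, $J$ is an interval, and $\kappa=(\ell(I),|J|)$ is a shape, then $|x^{-1}y|_\kappa\le C_n$ for all $x,y$ in $\{(z,u):z\in I,\ u-\Phi(z)\in J\}$.
\end{lemma}

\begin{proof}
Let $z^{(j)}$ be the lower corner of the dyadic cube of side $2^j$ containing $z$. Put
\[
\Phi(z)=2\sum_{j\in\mathbb Z}\im\Big(z^{(j+1)}\cdot\overline{(z^{(j)}-z^{(j+1)})}\Big).
\]
For large $j$ we have $z^{(j+1)}=2z^{(j)}$, so the terms vanish. As $j\to-\infty$ they decay geometrically.

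Let $Q\supset I$ be the dyadic cube of side $2^i=|J|^{1/2}$, with lower corner $c$. The terms with $j\ge i$ are constant on $Q$. In the other terms, replacing the first factor by $c$ causes a total error $O(4^i)$, and the sum then telescopes. Thus
\[
\Phi(z)=C_Q+2\im(c\cdot\bar z)+O(|J|),\qquad z\in Q .
\]
Now $(c,u_0)^{-1}(z,u)=(z-c,\ u-u_0-2\im c\cdot\bar z)$. So our set lies in a Heisenberg ball of radius $O(|J|^{1/2})$, and the central coordinate of $x^{-1}y$ is $O(|J|)$. The other coordinate is $O(\ell(I))$.
\end{proof}

\section{A covering lemma of Journ\'e type}

Journ\'e's lemma \cite{J} sums maximal rectangles with a gain in their embeddedness. We need a variant in which the gains come from the rank and the count of a column.

Fix $\lambda\in4^{\mathbb Z}$. For a shape $\kappa=(r,h)$ put
\[
N=h/r^2,\qquad A=\min(\lambda,1)N,\qquad B=\lambda A,
\]
and keep only the shapes with $B\ge1$. Let $\cP$ run over the rectangles of shape $(Ar,Bh)$, with column counts $a_1\ge a_2\ge\cdots$ as in Section \ref{s spec}.

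\begin{lemma}\label{cover}
Let $\beta_N\ge0$ be nonincreasing functions on $[1,\infty)$, with $\sum_{N\le H}\beta_N(H/N)\le1$ for all $H\in\D$. Then, for every $\epsilon>0$,
\[
\sum_\kappa\sum_\cP\sum_{j:\,0<a_j<B}j^{-\epsilon}a_j\beta_N(a_j)\,|\kappa|\le C_{n,\epsilon}(1+\log^+\lambda)|\Omega| .
\]
\end{lemma}

\begin{proof}
Fix a power $k\ge1$ of $2$. \emph{Select} a rectangle $\cR\subset\Omega$ of shape $\kappa$ if its column is not full and has rank $j\in[k,2k)$. Give it the weight $b_\cR=\beta_N(a_j)\le1$. Put $C_k=1+\log k+\log^+\lambda$. It suffices to show that $\sum b_\cR|\cR|\lesssim C_k|\Omega|$, where the sum is over the selected rectangles.

We will prove that, for every rectangle $\cR_0=I_0\times J_0\subset\Omega$, of shape $(r_0,h_0)$,
\begin{equation}\label{Car}
\sum_{\cR\text{ of width}\le r_0}b_\cR|\cR\cap\cR_0|\lesssim C_k|\cR_0| .
\end{equation}
C\'ordoba's $L^2$ argument \cite{Co} then finishes the proof. Indeed, any finite partial sum $\Sigma$ of $\sum b_\cR|\cR|$ satisfies
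\[
\Sigma^2\le|\Omega|\int\Big(\sum b_\cR\chi_\cR\Big)^2\lesssim C_k|\Omega|\,\Sigma .
\]

First we note that, for each fixed $r$,
\begin{equation}\label{pt}
\sum_{\cR\text{ of width }r}b_\cR\chi_\cR\le1 .
\end{equation}
To see this, let $\bar h$ be the greatest height of a rectangle of width $r$ in $\Omega$ containing a given point. A selected rectangle of shape $(r,h)$ containing that point has column count at least $\min(B,\bar h/h)$. The column is not full, so the count is at least $\bar h/h$. Now use the hypothesis with $H=\bar h/r^2$.

We split the rectangles in \eqref{Car} that meet $\cR_0$ into two classes.

\textbf{Case 1}: $Ar<r_0$. The base of $\cP$ lies in $I_0$. Since $\cP$ has a column that is not full, $\cP\not\subset\cR_0$. Hence
\[
\max(\lambda,1)(Ar)^2=Bh>h_0\ge r_0^2 .
\]
For each $N$ this leaves $O(\log^+\lambda)$ values of $r$. For each shape, the selected rectangles cover at most the fraction $k/A^{2n}$ of $\cR_0$, and there are none unless $A^{2n}\ge k$. Summing the geometric series in $N$ gives $O(\log^+\lambda)|\cR_0|$.

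\textbf{Case 2}: $Ar\ge r_0$. Fix $r\le r_0$, and put $Y=(r_0/r)^{2n}$. We claim that the rectangles of width $r$ contribute at most $\min(1,3k/Y)|\cR_0|$. By \eqref{pt} we may assume that $Y\ge2k$.

Let $J^*\supset J_0$ be the largest $4$-adic interval for which at least $2k$ cubes $I\subset I_0$ of side $r$ satisfy $I\times J^*\subset\Omega$. It exists because $J_0$ has this property and $|\Omega|<\infty$. Put $h^*=|J^*|$.

Suppose that $h\le h^*$. The base of $\cP$ contains $I_0$, so at least $2k$ columns of $\cP$ have count at least $\min(B,h^*/h)$. A selected column has rank below $2k$ and is not full. Its count is therefore at least $h^*/h$, so $b_\cR\le\beta_N(h^*/h)$. For each $h$, the selected rectangles cover at most the fraction $k/Y$ of $\cR_0$. By the hypothesis, these heights contribute at most $(k/Y)|\cR_0|$ in total.

Suppose that $h>h^*$. By the maximality of $J^*$, the bases of all these rectangles lie among fewer than $2k$ fixed cubes. By \eqref{pt} they contribute at most $(2k/Y)|\cR_0|$.

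This proves the claim. Summing over $r\le r_0$ gives $O(1+\log k)|\cR_0|$, and \eqref{Car} follows.
\end{proof}

\end{document}
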